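\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

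\begin{document}

\title[Galois groups of $U(\mathfrak h)$-free modules]{Galois groups of $U(\mathfrak h)$-free modules over $\mathfrak{sl}(2)$ and of polynomial difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the Galois groups of the twisted conjugacy classes in $\GL_n(\C[h])$. This is an analogue of Abhyankar's conjecture for linear difference equations. We also solve the inverse problem with prescribed singular points and, for reductive groups, with prescribed Smith normal forms. As a consequence we obtain the Galois groups of the simple $U(\mathfrak h)$-free $\mathfrak{sl}(2)$-modules of every rank, central character and type.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Cartan subalgebra $\mathfrak h=\C h$ of $\mathfrak{sl}(2)$. A simple $\mathfrak{sl}(2)$-module is either a weight module or torsion free over $U(\mathfrak h)=\C[h]$. The first kind is well understood \cite{Ma}. Block \cite{Bl} matched the second kind with irreducible linear difference operators over $\C(h)$, and recent papers make parts of this correspondence explicit \cite{GKM,MX}.

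Among the torsion-free modules, those that are free of finite rank over $U(\mathfrak h)$ form a category $\mathcal M$. Nilsson \cite{Ni} classified its objects of rank one. Grantcharov, Nguyen and Zhao \cite{GNZ1,GNZ2} wrote every rank-$n$ object with a central character as $M(\alpha,\mathbf a,K)$. Here $\alpha$ gives the central character, the \emph{type} $\mathbf a$ records the Smith normal form of the action of $f$, and $K\in\GL_n(\C[h])$. When the Smith form is scalar, the isomorphism classes are the classes of the twisted conjugacy relation
\[
K(h)\ \sim\ P(h)^{-1}K(h)P(h+1),\qquad P\in\GL_n(\C[h]).
\]
These classes are described for $n=2$ in \cite{GNZ1}, where $n\ge3$ is singled out as a challenge.

In this paper we study the classes for all $n$ through their Galois groups. The Galois group of $K$ is, up to conjugacy, the smallest algebraic group $G\subset\GL_n$ such that the class of $K$ meets $G(\C[h])$. It is the Picard--Vessiot group of the equation $Y(h+1)=Y(h)K(h)$, and it controls how the module and its tensor powers over $\C[h]$ decompose. For $n=2$ either the class is constant or the group contains $\SL_2$, and the second case is the set $\mathcal S$ of \cite{GNZ1}. We find all the possibilities in every rank.

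For matrices with arbitrary poles the answer is known. Van der Put and Singer \cite{PS1} conjectured that $G$ is a Galois group over $\C(h)$ exactly when $G/G^0$ is cyclic, and Feng \cite{F2} recently proved this. His matrices are bounded at infinity, so they have poles unless they are constant. A module in $\mathcal M$ allows no singularities at all, or only those dictated by $\alpha$ and $\mathbf a$. Inverse problems with restricted singularities go back to Abhyankar's conjecture, proved by Raynaud \cite{Ra} and Harbater \cite{Ha}. Ramis proved a version for differential equations (see \cite[Chapter 11]{PS2}), and Ramis and Sauloy \cite{RS} took a first step for $q$-difference equations.

Our main results are the following. We write $G_{\rm p}$ for the last term of the derived series of $G^0$, and $G_{\rm u}$ for the subgroup generated by the unipotent elements. Generation is meant in the Zariski topology.

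\smallskip
\noindent{\bf (1) Polynomial matrices.}
An algebraic group $G\subset\GL_n$ is the Galois group of a matrix in $\GL_n(\C[h])$ if and only if
\[
G/G_{\rm p}\ \text{ is generated by one semisimple element.}
\]
If singularities are allowed on $r\ge1$ given cosets of $\Z$, the condition is that $G/G_{\rm u}$ be generated by one element and $r$ cocharacters (Theorem~\ref{thm:inverse}). For infinite $r$ this is Feng's theorem over $\C$.

\smallskip
\noindent{\bf (2) Prescribed Smith normal forms.}
For reductive $G$, the Smith normal form at a singular point is a conjugacy class of cocharacters. Given classes arise from a matrix with Galois group $G$ if and only if, together with one element, they generate $G/[G^0,G^0]$ (Theorem~\ref{thm:types}). If $G$ is connected with simple adjoint group, the Smith form at infinity can be prescribed as well. Unless all the forms are central, a very general matrix having them has Galois group $G$ (Theorem~\ref{thm:generic}). For example, if $G$ is simple and $e_\theta$ is a highest root vector, then $g\exp(he_\theta)$ has Galois group $G$ for very general $g\in G$.

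\smallskip
\noindent{\bf (3) Simple modules of finite rank.}
For every $n$, $\alpha$ and $\mathbf a$, we give a necessary and sufficient condition for a subgroup of $\GL_n$ to be the Galois group of a simple module $M(\alpha,\mathbf a,K)$ (Theorem~\ref{thm:sl2}). Every irreducible connected semisimple group occurs in scalar type. The group $G_2$ in rank $7$ also occurs, up to scalars, in non-scalar type, but only when $2\alpha\in\Z$.

\smallskip
The proofs enlarge a Galois group by deformation. Galois groups can only drop under specialization \cite[\S2.4]{Ka}, \cite{F1}, and we give a first-order criterion for a strict drop. The difficulty is that all polynomial deformations may be trivial to first order, as happens for constant matrices. We show that there are enough nontrivial ones once the degrees of $K(h)K(h+1)\cdots K(h+m)$ grow fast. The arguments use very general complex parameters, and we make no claim about fields of definition.

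Section~\ref{sec:prelim} introduces Galois groups and local types. Section~\ref{sec:def} contains the deformation criterion, and Section~\ref{sec:inverse} solves the inverse problems. Section~\ref{sec:generic} treats the type at infinity, and Section~\ref{sec:sl2} returns to $\mathfrak{sl}(2)$. A degree count is deferred to Appendix A.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Algebraic groups are linear and defined over $\C$, subgroups are closed, and reductive groups may be disconnected. The Lie algebras of $G,N,J,T$ are $\g,\n,\jj,\mathfrak t$. Elements and cocharacters \emph{generate} $G$ if no proper closed subgroup contains them. A point of an irreducible variety is \emph{very general} if it avoids a suitable countable union of proper closed subsets.

The subgroups $G_{\rm p}$ and $G_{\rm u}$ are connected and normal, and $G_{\rm p}$ is perfect. The identity component of $G/G_{\rm p}$ is solvable, and that of $G/G_{\rm u}$ is a torus. By the Levi decomposition, a connected perfect group is generated by unipotent elements, and the Lie algebra of a group so generated is spanned by nilpotent elements.

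Let $\tau$ be the shift $h\mapsto h+1$; it is denoted by $\sigma^{-1}$ in \cite{GNZ1}. Put $\oo_x=\C[[h-x]]$ for $x\in\C$ and $\oo_\infty=\C[[h^{-1}]]$, with fraction fields $F_x$. An element $A\in G(\C(h))$ is \emph{singular} at $x\in\C$ if $A\notin G(\oo_x)$. We write $A^P=P^{-1}A\,\tau(P)$ and call $A^P$ \emph{similar} to $A$. The strip
\[
\Omega=\{c\in\C : -1\le\re c<0\}
\]
meets each coset of $\Z$ once. For $\Sigma\subset\Omega$, let $R_\Sigma$ be the ring of rational functions whose finite poles lie in $\Sigma$. Thus $R_\emptyset=\C[h]$, and we put $R=R_\Omega$.

\subsection{The category $\mathcal M$}
As in \cite{GNZ1}, $[h,e]=e$, $[h,f]=-f$ and $[e,f]=2h$. We say that a module has central character $\alpha$ if $(2h+1)^2+4fe$ acts as $(2\alpha-1)^2$, and we normalize $\re\alpha\ge\frac12$. Then $fe$ acts as
\[
p_\alpha=-(h-\alpha+1)(h+\alpha).
\]
Such a module in $\mathcal M$ has \emph{type} $\mathbf a=(a_-,a_0,a_+)$ if the Smith normal form of the matrix of $f$ has $a_-$ entries $1$, $a_+$ entries $-p_\alpha$, and $|a_0|$ linear entries. The linear entries are $h-\alpha+1$ if $a_0>0$ and $h+\alpha$ if $a_0<0$. For $\alpha=\frac12$ we take $a_0\le0$.

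\subsection{Galois groups}
A \emph{difference module} is a finite-dimensional $\C(h)$-space $V$ with a bijective $\tau$-semilinear map $\Phi$. A matrix $A\in\GL_n(\C(h))$ defines one by $\Phi v=A\,\tau(v)$. Difference modules form a neutral Tannakian category \cite[\S1.4]{PS1}, \cite{DM}. As fibre functor $\omega$ we take the germs at $m\to+\infty$ of sequences with $v(m)=A(m)v(m+1)$. Let $\Pi$ be its Tannaka group. The \emph{Galois group} of $V$ is the image of $\Pi$ in $\GL(\omega V)$. We have
\[
H^1(\Pi,\omega V)=V/(\Phi-1)V,
\]
where $X\in V$ corresponds to the extension $V\oplus\C(h)v_0$ with $\Phi v_0=v_0+X$.

An element $A\in G(R)$ turns each representation $W$ of $G$ into a difference module $W\otimes\C(h)$. Since $A$ is nonsingular at $0,1,2,\dots$, evaluation at $0$ identifies the fibre of this module with $W$. We obtain a homomorphism $\rho_A:\Pi\to G$, functorial in $G$, and we write $\Gal(A)$ for its image.

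\begin{lemma}\label{lem:approx}
Let $g_x\in G(F_x)$ for $x\in\C$, with $g_x\in G(\oo_x)$ for all but finitely many $x$. Then there is $P\in G(\C(h))$ with $P\in g_xG(\oo_x)$ for all $x$.
\end{lemma}

\begin{proof}
If $B$ is a Borel subgroup, then $G(F_x)=B(F_x)G(\oo_x)$ because $G/B$ is complete. So we may assume $G$ connected and solvable and, by induction along a normal series, equal to $\mathbb G_m$ or $\mathbb G_a$. In these cases we need a rational function with prescribed orders or polar parts, and it exists.
\end{proof}

\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item[(i)] If $A\in G(\C(h))$ is singular only on $\Sigma+\Z$, then $A$ is similar to an element of $G(R_\Sigma)$.
\item[(ii)] If $A$ and $A^P$ lie in $G(R)$, where $P\in G(\C(h))$, then $P\in G(\C[h])$.
\item[(iii)] If $A\in\GL_n(R)$, $y\in\C(h)^n$ and $(\Phi-1)y\in R^n$, then $y\in\C[h]^n$.
\end{enumerate}
\end{lemma}

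\begin{proof}
(i) Fix $c\in\Omega$, put $A_j=A(c+j+t)\in G(\C((t)))$, and choose $m\ge1$ with $A_j\in G(\C[[t]])$ for $|j|\ge m$. Set $g_{c+j}=A_j\cdots A_m$ for $j\ge1$ and $g_{c+j}=(A_{-m}\cdots A_{j-1})^{-1}$ for $j\le0$, with empty products equal to $1$. Then $g_{c+j}^{-1}A_jg_{c+j+1}\in G(\C[[t]])$ for $j\ne0$, and also for $j=0$ if $c\notin\Sigma$. Take $P$ from Lemma~\ref{lem:approx}.

(ii) For $x\notin\Omega$, the relation $PA^P=A\,\tau(P)$ shows that $P$ is singular at $x$ if and only if it is singular at $x+1$. A single singular point would therefore produce infinitely many.

(iii) Apply (ii) to $\C^n\rtimes\GL_n$, where $(0,A)^{(y,1)}=((\Phi-1)y,A)$.
\end{proof}

The next statement is a form of \cite[Proposition 1.21]{PS1} that keeps track of singularities.

\begin{proposition}\label{prop:reduction}
If $A\in G(R_\Sigma)$ and $J=\Gal(A)$, then $A^P\in J(R_\Sigma)$ for some $P\in G(\C[h])$ with $P(0)=1$.
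\end{proposition}

\begin{proof}
The homomorphism $\Pi\to J$ gives a tensor functor from representations of $J$ to difference modules. This is the same as a $J$-torsor $Z$ over $\C(h)$ with a $\tau$-semilinear automorphism. The branch locus of $Z/J^0$ in $\C$ is finite and $\tau$-stable, hence empty, so this cover splits. Torsors under $J^0$ over $\C(h)$ are trivial by Steinberg's theorem \cite[III.2.3]{Se}. Hence $Z$ is trivial, and the functor comes from some $B\in J(\C(h))$. By Lemma~\ref{lem:reduced}(i) and a constant conjugation, we may assume $B\in J(R)$ and $\rho_B=\rho_A$.

The resulting isomorphism of tensor functors on representations of $G$ is an element $P$ with $B=A^P$. It is polynomial by Lemma~\ref{lem:reduced}(ii). It acts on the fibres by $P(0)$, so $P(0)=1$.
\end{proof}

\subsection{Local types}
\begin{definition}
Let $G$ be reductive, $A\in G(R)$ and $c\in\Omega$. By the Cartan decomposition,
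\[
A\,A(0)^{-1}\in G^0(\oo_c)\,\mu_c(h-c)\,G^0(\oo_c)
\]
for a cocharacter $\mu_c$, unique up to $G^0$-conjugacy. We call $\mu_c$ the \emph{type} of $A$ at $c$. For $G=\GL_n$, its weights are the \emph{exponents} of the difference module at $c$.
\end{definition}

Types are compatible with homomorphisms of reductive groups, and they do not change when $A$ is multiplied by an element of $G^0(\C[h])$.

\begin{lemma}\label{lem:toral}
Suppose that $G^0$ is a torus. Every $A\in G(R)$ is uniquely of the form $\prod_c\mu_c(h-c)\,s$ with $s\in G$, and $\Gal(A)$ is generated by $s$ and the types $\mu_c$.
\end{lemma}

\begin{proof}
The first claim follows from the description of the units of $R$. Since $G(\C[h])=G$, we have $P=1$ in Proposition~\ref{prop:reduction}. So $\Gal(A)$ is the smallest subgroup $J$ with $A\in J(R)$, and the second claim follows from the first, applied to $J$.
\end{proof}

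\section{Deformations and the Galois group}\label{sec:def}

For $A\in G(R)$ and $m\ge0$ put $Y_A(m)=A(0)A(1)\cdots A(m-1)$. We call the set of points $(m,Y_A(m))\in\mathbb A^1\times G$ the \emph{orbit} of $A$. The following lemma is a version of the torsor theorem \cite[Theorem 1.13]{PS1}.

\begin{lemma}\label{lem:orbit}
The Zariski closure of the orbit of $A$ has dimension $1+\dim\Gal(A)$.
\end{lemma}

\begin{proof}
Replacing $A$ by $A^P$, with $P$ polynomial, moves the orbit by an automorphism of $\mathbb A^1\times G$. By Proposition~\ref{prop:reduction} we may thus assume $\Gal(A)=G$. Let $I\subset\C(h)\otimes\mathcal O(G)$ be the ideal of functions vanishing at all but finitely many points of the orbit. It is stable under $\Phi^{\pm1}$, where $(\Phi\psi)(h,y)=\psi(h+1,yA(h))$. This $\Phi$ is the difference structure attached to the regular representation. Since $\rho_A$ is surjective, $I=\C(h)\otimes I_0$ for a translation-invariant proper ideal $I_0$. Hence $I=0$, and the orbit is dense.
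\end{proof}

\begin{definition}
Let $J=\Gal(A)$ and let $W$ be a representation of $J$. A class in $H^1(\Pi,W)$ is \emph{essential} if its restriction to $\ker\rho_A$, which is a homomorphism $\ker\rho_A\to W$, is nonzero.
\end{definition}

An essential class stays essential in any representation of $J$ containing $W$. The inessential classes form the subspace $H^1(J,W)$. This space embeds in $H^1(J^0,W)$, and a cocycle on $J^0$ is determined by its derivative at $1$. Therefore
\begin{equation}\label{eq:inessential}
\dim H^1(J,W)\le\dim J\cdot\dim W.
\end{equation}

\begin{proposition}\label{prop:deform}
Let $S$ be an irreducible affine variety with a point $0$, let $(A_s)_{s\in S}$ be an element of $G(R\otimes\mathcal O(S))$, and put $J=\Gal(A_0)$.
\begin{enumerate}
\item[(i)] For very general $s$ we have $\dim\Gal(A_s)\ge\dim J$.
\item[(ii)] Suppose that $S$ is a smooth curve with local parameter $\epsilon$ at $0$, and that $A_s\equiv(1+\epsilon X)A_0$ modulo $\epsilon^2$. If the class of $X$ in $H^1(\Pi,\g/\jj)$ is essential, then $\dim\Gal(A_s)>\dim J$ for very general $s$.
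\end{enumerate}
\end{proposition}

\begin{proof}
Consider finitely many sequences of regular functions on $S$ whose values at $0$ are algebraically independent sequences of numbers. For each $d$, the linear independence of their monomials of degree at most $d$ is witnessed by a minor that is nonzero at $0$. So the sequences remain algebraically independent at a very general point. With Lemma~\ref{lem:orbit}, this proves (i).

For (ii), Proposition~\ref{prop:reduction} lets us assume $A_0\in J(R)$. Shrink $S$ so that $\epsilon$ vanishes only at $0$. The group $\widetilde J=(\g/\jj)\rtimes J$ is the normal bundle of $J$ in $G$. Its coordinate ring is generated by the restrictions $\psi|_J$ with $\psi\in\mathcal O(G)$, and by the functions
\[
d\phi:(x,y)\longmapsto \tfrac{d}{d\epsilon}\,\phi\bigl((1+\epsilon x)y\bigr)\big|_{\epsilon=0},
\]
where $\phi\in\mathcal O(G)$ vanishes on $J$.

Let $B=(X \bmod \jj,\,A_0)\in\widetilde J(R)$. Then $\rho_B=(z,\rho_{A_0})$, where the cocycle $z$ represents the class of $X$. As this class is essential, $\Gal(B)$ maps onto $J$ with a nonzero vector group as kernel. By Lemma~\ref{lem:orbit}, we can choose $\dim J+2$ functions among $h$, the $\psi|_J$ and the $d\phi$ that are algebraically independent on the orbit of $B$.

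Evaluate the corresponding functions $h$, $\psi$ and $\phi/\epsilon$ on the orbit of $A_s$. The values are regular on $S$. At $0$ they are the values of the chosen functions on the orbit of $B$, because the group law of $\g\rtimes G$ is multiplication modulo $\epsilon^2$. So for very general $s$ the closure of the orbit of $A_s$ has dimension at least $\dim J+2$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\subsection{Growth}
The degree of a matrix over $\C(h)$ is the largest degree of its entries, with $\deg(p/q)=\deg p-\deg q$. For a difference module $V$ with a basis, $\deg\Phi^m$ denotes the degree of the matrix of $\Phi^m$.

\begin{definition}
The \emph{growth} of a nonzero difference module $V$ is
\[
\delta(V)=\limsup_{m\to\infty}\ \tfrac1m\max\bigl(\deg\Phi^m,\deg\Phi^{-m}\bigr)\ \ge\ 0 .
\]
We put $\delta(0)=0$ and $\delta(\omega V)=\delta(V)$.
\end{definition}

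The growth does not depend on the basis. Clearly $\delta(V^*)=\delta(V)$ and $\delta(V\otimes V')\le\delta(V)+\delta(V')$. Multiplying block triangular matrices shows that $\delta(V)=\max(\delta(V'),\delta(V/V'))$ for every submodule $V'$. If $\Phi^{\pm1}$ depend polynomially on a parameter $\epsilon$, then each $\deg\Phi^m$ takes its largest value for all but finitely many $\epsilon$. Hence
\begin{equation}\label{eq:semicont}
\delta(V_\epsilon)\ge\delta(V_0)\quad\text{for very general }\epsilon .
\end{equation}

\begin{lemma}\label{lem:index}
Let $V$ be a difference module and $L$ a $\C[h]$-submodule that spans $V$. The image of $L$ in $V/(\Phi-1)V$ has dimension at least $\delta(V)-\dim V$.
\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\Pi$ act by automorphisms on a Lie algebra $\n$ of dimension $\ell$, and let $\m\ne\n$ be a $\Pi$-stable subalgebra. Then there is a $\Pi$-stable ideal $\mathfrak i\ne\n$ with $\delta(\n/\mathfrak i)\le\ell\,\delta(\n/\m)$.
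\end{lemma}

\begin{proof}
We use the standard filtration of a transitive pair \cite{We}:
\[
\m_{-1}=\n,\qquad \m_0=\m,\qquad \m_{i+1}=\{x\in\m_i:[x,\n]\subset\m_i\}.
\]
The Jacobi identity gives $[\m,\m_i]\subset\m_i$ by induction. So for $i\ge0$ the bracket embeds $\m_i/\m_{i+1}$ equivariantly in $\Hom(\n/\m,\m_{i-1}/\m_i)$. It follows that $\delta(\m_{i-1}/\m_i)\le(i+1)\,\delta(\n/\m)$. The filtration stabilizes at $\mathfrak i=\m_{\ell-1}$, and this is an ideal.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $N$ be a connected perfect normal subgroup of $G$, and let $\s_1,\dots,\s_r$ be the minimal $G$-stable ideals of $\s=\n/\operatorname{rad}\n$. For every $A\in G(R)$ and every $d$, there is $K\in N(\C[h])$ such that each module defined by $KA$ on $\s_i$ has growth at least $d$.
\end{lemma}

\begin{proof}
Identify $\s$ with the Lie algebra of a Levi subgroup $S$ of $N$. Let $x,y$ be the nilpotent elements of a principal $\mathfrak{sl}(2)$-triple in $\s$. Principal nilpotent elements are $S$-conjugate \cite{Ko}, so there is $s\in S$ such that $sA(0)$, acting on $\s$, sends $x$ to $y$.

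Fix $i$. Let $k\ge2$ be maximal with $D=(\ad x)^k\neq0$ on $\s_i$. The element $sA(0)$ maps $\im D$ onto $\im(\ad y)^k$, and $D$ maps this space bijectively back onto $\im D$. Hence the matrix $C(h)=D\Ad(sA(h))$ is invertible on $\im D\otimes\C(h)$. If $b$ is the degree of its inverse there, then
\[
\deg\bigl(C(h)C(h+1)\cdots C(h+m-1)\bigr)\ge-bm .
\]

Put $K=\exp(th^ax)\,s$ with $t\in\C$ and $a\ge1$. The matrix of $\Phi^m$ for $KA$ is a polynomial in $t$. Its coefficient of $t^{km}$ is the product above times $\prod_{j=0}^{m-1}(h+j)^{ak}/k!$. So for very general $t$ we have $\deg\Phi^m\ge m(ak-b)$ for all $m\ge1$. It remains to choose $a$ large enough for all $i$.
\end{proof}

\subsection{Enlarging the Galois group}
Part (i) of the next theorem plays the role of Pop's theorem on embedding problems for affine curves in positive characteristic \cite{Po}.

\begin{theorem}\label{thm:enlarge}
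Let $A\in G(R)$ and let $N$ be a connected normal subgroup of $G$.
\begin{enumerate}
\item[(i)] If $N$ is perfect, there is $K\in N(\C[h])$ with $N\subset\Gal(KA)$.
\item[(ii)] If $N$ is generated by unipotent elements and $c\in\Omega$, there is $K\in N(R_{\{c\}})$ with $N\subset\Gal(KA)$.
\end{enumerate}
In both cases $\Gal(KA)$ is the preimage in $G$ of the Galois group of $A$ modulo $N$.
\end{theorem}

\begin{proof}
The last claim follows from the others, since $KA\equiv A$ modulo $N$. We may assume that $G^0$ and $A(0)$ generate $G$. By Lemma~\ref{lem:toral} for $G/G^0$, each group $\Gal(KA)$ then meets every component of $G$.

Suppose that $J=\Gal(KA)$ does not contain $N$, and put
\[
W=\n/(\n\cap\jj)\subset\g/\jj,\qquad W\ne0 .
\]
The difference module of $W$ is a quotient of $\n\otimes\C(h)$. Write an element of $\n\otimes R$ as $X=\sum f_ix_i$ with $x_i\in\n$ nilpotent, and put
\begin{equation}\label{eq:deform}
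K_\epsilon=\prod_i\exp(\epsilon f_ix_i)\cdot K .
\end{equation}
If the class of $X$ in $H^1(\Pi,W)$ is essential, then Proposition~\ref{prop:deform}(ii) gives $\dim\Gal(K_\epsilon A)>\dim J$ for very general $\epsilon$.

\smallskip\noindent
\textbf{Part (ii).} Choose $K\in N(R_{\{c\}})$ with $\dim J$ maximal, and suppose $N\not\subset J$. By Proposition~\ref{prop:reduction}, the module of $W$ has a matrix with entries in $R$, in a basis in which the image of $\n[h]$ is $W[h]$. By Lemma~\ref{lem:reduced}(iii), the elements of $W\otimes R$ in the image of $\Phi-1$ have poles of bounded order at $c$. So $\n\otimes R_{\{c\}}$ has infinite-dimensional image in $H^1(\Pi,W)$. By \eqref{eq:inessential} this image contains an essential class, and \eqref{eq:deform} contradicts maximality.

\smallskip\noindent
\textbf{Part (i).} Let $\ell=\dim N$ and fix $d>\ell^2(\dim G+1)$. Among the $K\in N(\C[h])$ that satisfy the conclusion of Lemma~\ref{lem:seed}, choose one with $\dim J$ maximal, and suppose $N\not\subset J$.

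Lemma~\ref{lem:core} gives a $J$-stable ideal $\mathfrak i\ne\n$ with $\delta(\n/\mathfrak i)\le\ell\,\delta(W)$. The Lie algebra $\n/\mathfrak i$ is perfect and nonzero. Its quotient by the radical is therefore a nonzero quotient of $\s$ by a $J$-stable ideal. That ideal is $G$-stable, because $JG^0=G$. So some $\s_i$ is a quotient of $\n/\mathfrak i$, and $\delta(W)\ge d/\ell$.

By Lemma~\ref{lem:index}, the image of $\n[h]$ in $H^1(\Pi,W)$ has dimension at least $d/\ell-\ell>\ell\dim G$. By \eqref{eq:inessential}, some $X\in\n[h]$ has essential class. The elements $K_\epsilon$ of \eqref{eq:deform} are then polynomial. For very general $\epsilon$ they satisfy the conclusion of Lemma~\ref{lem:seed}, by \eqref{eq:semicont}. This contradicts maximality.
\end{proof}

\subsection{The groups that occur}
\begin{theorem}\label{thm:inverse}
Let $G\subset\GL_n$ be an algebraic group.
\begin{enumerate}
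\item[(i)] $G$ is the Galois group of a matrix in $\GL_n(\C[h])$ if and only if $G/G_{\rm p}$ is generated by one semisimple element.
\item[(ii)] Let $\emptyset\ne\Sigma\subset\Omega$. Then $G$ is the Galois group of a matrix in $\GL_n(\C(h))$ that is singular only on $\Sigma+\Z$ if and only if $G/G_{\rm u}$ is generated by one element and at most $|\Sigma|$ cocharacters.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduced}(i) and Proposition~\ref{prop:reduction}, the question in both cases is whether $\Gal(A)=G$ for some $A\in G(R_\Sigma)$, with $\Sigma=\emptyset$ in (i).

(i) Suppose that the image of $s\in G$ is semisimple and generates $G/G_{\rm p}$. Then $G/G_{\rm p}$ is diagonalizable, and by Lemma~\ref{lem:toral} it is the Galois group of the constant $s$ modulo $G_{\rm p}$. Apply Theorem~\ref{thm:enlarge}(i) with $A=s$ and $N=G_{\rm p}$.

Conversely, let $A\in G(\C[h])$ have Galois group $G$. Write $G/G_{\rm p}=U\rtimes L$, with $U$ unipotent and $L^0$ a torus, and put $W=U/[U,U]$. The image of $A$ in $W\rtimes L$ is $(X,s)$, where $X\in W[h]$ and $s\in L$ is constant and semisimple. For $\lambda\in\C^*$, the map $y\mapsto\lambda\tau(y)-y$ is surjective on $\C[h]$ \cite[Lemma 3.1]{GNZ1}. So $(X,s)$ is similar to $(0,s)$. As its Galois group is $W\rtimes L$, we get $W=0$ and hence $U=1$. By Lemma~\ref{lem:toral}, $s$ generates $L$.

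(ii) Necessity is Lemma~\ref{lem:toral} for $G/G_{\rm u}$. For sufficiency, finitely many of the cocharacters already suffice to generate, and they lift to $G$ because $G_{\rm u}$ is connected. Denote the lifts by $\mu_c$, with $c\in\Sigma$, and let $s$ be a lift of the given element. Apply Theorem~\ref{thm:enlarge}(ii) with $A=\prod_c\mu_c(h-c)\,s$, $N=G_{\rm u}$ and any point of $\Sigma$.
\end{proof}

\begin{example}
Every connected reductive group and every connected perfect group occurs over $\C[h]$. So do $\mathrm O_n$ for $n\ge3$ and the stabilizer of a line in $\GL_n$ for $n\ge3$. The Borel subgroup of $\SL_2$ and the normalizer of a maximal torus of $\SL_2$ do not. The group $\mathbb G_m^r\rtimes\Z/2$, where $\Z/2$ acts by inversion, needs exactly $r$ singular cosets.
\end{example}

\begin{theorem}\label{thm:types}
Let $G$ be reductive, and let $\mu_c$, $c\in\Omega$, be cocharacters of $G$, all but finitely many of them trivial. There is $A\in G(R)$ with Galois group $G$ and with type $\mu_c$ at every $c$ if and only if the $\mu_c$, together with one element, generate $G/[G^0,G^0]$.
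\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:toral} for $G/[G^0,G^0]$. Conversely, let $s\in G$ be the additional element. The product $A=\prod_c\mu_c(h-c)\,s$, taken in any order, has the required types. Modulo $N=[G^0,G^0]$ its Galois group is $G/N$. Theorem~\ref{thm:enlarge}(i) gives $K\in N(\C[h])$ with $\Gal(KA)=G$, and $KA$ has the same types as $A$.
\end{proof}

\section{The varieties $\X(\mu,\nu)$}\label{sec:generic}

In this section $G$ is connected and reductive with simple adjoint group, and $T$ is a maximal torus. For a dominant cocharacter $\nu$ put $|\nu|=\sum_{\beta>0}\langle\beta,\nu\rangle$, where $\beta$ runs over the positive roots.

\begin{definition}
Let $\nu$ and $\mu_c$, $c\in\Omega$, be dominant cocharacters, all but finitely many of them trivial. Assume that $\nu-\sum_c\mu_c$ lies in the coroot lattice. We denote by $\X(\mu,\nu)$ the set of $A\in G(R)$ that have type $\mu_c$ at every $c$ and lie in $G(\oo_\infty)\,\nu(h)\,G(\oo_\infty)$.
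\end{definition}

Without the lattice condition the set would be empty. Spaces of this kind underlie the moduli of difference connections in \cite{AB}. For $A\in\X=\X(\mu,\nu)$ we write $\Phi=\Ad(A)\tau$ and
\[
L=\g[h],\qquad \Lambda=\g\otimes\oo_\infty,\qquad L'=L+\Phi L,\qquad \Lambda'=\Lambda+\Phi\Lambda .
\]
The next lemma uses standard facts on affine Grassmannians, for which we refer to \cite{Zh}.

\begin{lemma}\label{lem:variety}
The set $\X$ is a nonempty smooth irreducible variety of dimension $\dim G+|\nu|+\sum_c|\mu_c|$. Its tangent vectors at $A$ are the $(1+\epsilon X)A$ with $X\in L'\cap\Lambda'$.
\end{lemma}

\begin{proof}
Let $x$ run over $\infty$ and the points $c$ with $\mu_c\ne0$. Let $O_x\subset G(F_x)/G(\oo_x)$ be the $G(\oo_x)$-orbit of $\nu(h)$ or of $\mu_c(h-c)$, respectively. It is smooth and irreducible of dimension $|\nu|$ or $|\mu_c|$. A point of $\prod_xG(F_x)/G(\oo_x)$ is a $G$-bundle on $\mathbb P^1$ trivialized away from the points $x$, and the bundle is trivial on an open locus. Comparing a global trivialization with the given one identifies $\X$ with a $G$-torsor over the part of $\prod O_x$ in this locus.

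We check that this part is nonempty. Let $V_\lambda$ be the irreducible representation of the Langlands dual group with highest weight $\lambda$. By the lattice condition, $0$ is a weight of $V_\nu^*\otimes\bigotimes_cV_{\mu_c}$. So there are weights $\mu_c'$ of $V_{\mu_c}$ whose sum is a weight of $V_\nu$. Then $\prod_c\mu'_c(h-c)$ defines a point of the closure of $\prod O_x$ at which the bundle is trivial. By openness, the locus meets $\prod O_x$.

Finally, $(1+\epsilon X)A$ is tangent to $\X$ exactly when $X\in\g\otimes\oo_x+\Ad(A)(\g\otimes\oo_x)$ for all $x\in\mathbb P^1$.
\end{proof}

The diagonalization in the next lemma is the classical formal reduction at infinity; compare \cite[Chapter 6]{PS1}.

\begin{lemma}\label{lem:formal}
Assume that $\nu$ and the $\mu_c$ are not all central. There are $A\in\X$, at which $\dim\Gal$ is maximal, and $P\in G(\oo_\infty)$ such that
\[
A^P=(1+t_1h^{-1}+\cdots)\,l\,\nu(h)\in T(F_\infty),
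\]
where $t_1\in\mathfrak t$ and $l$ generates $T$. If $\nu$ is central, we can also arrange that $\beta(t_1)\notin\Z$ for every root $\beta$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:deform}(i), $\dim\Gal$ is maximal at a very general $A$. If $\nu$ is central, write $A=(1+A_1h^{-1}+\cdots)A_\infty\nu(h)$. Some $\mu_c$ is then noncentral, so $L'\cap\Lambda'$ contains $z/(h-c)$ for some nonzero $z\in[\g,\g]$. Along this tangent vector $A_1$ has derivative $z$. So we may assume that $A_1$ is not central.

Replace $A$ by $Ag$ with $g\in G$ very general. This keeps $\dim\Gal$ maximal, and it does not change $A_1$. If $A=k_1\nu(h)k_2$ with $k_i\in G(\oo_\infty)$, then $Ag$ is similar under $G(\oo_\infty)$ to $k\,\nu(h)$, where $k=\tau^{-1}(k_2g)k_1$. For central $\nu$ we simply take $k=Ag\,\nu(h)^{-1}$. In either case $k(\infty)$ is very general in $G$.

Let $Z$ be the centralizer of $\nu$, and let $U_\pm$ be generated by the root subgroups with $\pm\langle\beta,\nu\rangle>0$. We may assume that $k(\infty)=u_-\,x^{-1}lx\,u_+$, with $u_\pm\in U_\pm$ and with $(x,l)$ very general in $Z\times T$. In particular, $l$ generates $T$. Conjugating by $x$, we get $k(\infty)=u_-lu_+$ with new $u_\pm$, and $A_1$ becomes $\Ad(x)A_1$. The similarity by $u_-\,\tau^{-1}\bigl(\nu(h)^{-1}u_+^{-1}\nu(h)\bigr)\in G(\oo_\infty)$ then gives $k(\infty)=l$.

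Suppose now that $k\equiv(1+h^{-j}y)t$ modulo $h^{-j-1}$, where $j\ge1$, $t\in T(\oo_\infty)$ and $y\in\sum_\beta\g_\beta$. Let $z\in\g_\beta$ and $n=\langle\beta,\nu\rangle$. The similarity by $\exp(h^{-j-\max(n,0)}z)$ changes $y$ by $-z$, by $(\beta(l)-1)z$ or by $\beta(l)z$, according as $n<0$, $n=0$ or $n>0$. So we can remove $y$. The product of these similarities over all $j$ converges, and this gives $P$.

If $\nu$ is central, $t_1$ is the $\mathfrak t$-component of $\Ad(x)A_1$. Then $\beta(t_1)$ is a nonzero matrix coefficient of the simple module $[\g,\g]$, hence a nonconstant function of $x\in Z=G$. For very general $x$ it is not an integer.
\end{proof}

\begin{theorem}\label{thm:generic}
If $\nu$ and the $\mu_c$ are not all central, then a very general element of $\X(\mu,\nu)$ has Galois group $G$.
\end{theorem}

\begin{proof}
Take $A$ and $P$ from Lemma~\ref{lem:formal}, and put $J=\Gal(A)$ and $F=F_\infty$. By Proposition~\ref{prop:deform}(i) it suffices to show that $W=\g/\jj$ is zero. Assume that it is not.

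\smallskip\noindent
\textbf{Step 1: $J$ has maximal rank.} Choose a polynomial $P'$ with $A^{P'}\in J(R)$, and put $Q=P^{-1}P'$. By Chevalley's theorem, $J$ is the stabilizer of a line $E_1$ in a representation $E$ of $G$. The $F$-line spanned by $QE_1$ is stable under $A^P\tau$. Each weight space $E_\chi\otimes F$ is a sum of copies of the rank-one module given by $\chi(A^P)$. These rank-one modules are pairwise non-isomorphic, since the leading coefficient $\chi(l)$ is an invariant. So the line lies in one weight space, and $T_F\subset QJ_FQ^{-1}$.

We use the coordinates on $\hat\g=\g\otimes F$ given by $P$, which preserves $\Lambda$. The submodule corresponding to $\jj$ is then the sum of $\mathfrak t\otimes F$ and some root lines. The quotient $\hat W$ is the sum of the remaining root lines, and $\Phi$ acts on the line of $\beta$ by $\beta(A^P)\tau$.

We also get $H^1(J,W)=0$. Indeed, a cocycle can be normalized to vanish on a maximal torus. Its derivative $\jj\to W$ is then equivariant for this torus, and it is zero because $\jj$ and $W$ have no weight in common. So every nonzero class in $H^1(\Pi,W)$ is essential.

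\smallskip\noindent
\textbf{Step 2: the tangent vectors.} The map $\Phi-1:\hat\g/\Lambda\to\hat\g/\Lambda'$ is bijective on each root line, by comparison of leading terms and because $\beta(l)\neq1$. On $\mathfrak t$ it is $\tau-1$, which is surjective. Since $\hat\g=L+\Lambda$ and $(\Phi-1)\Lambda\subset\Lambda'$, it follows that
\begin{equation}\label{eq:versal}
L'=(L'\cap\Lambda')+(\Phi-1)L .
\end{equation}

\smallskip\noindent
\textbf{Step 3: a nonzero class.} We denote images in $\hat W$ by a subscript $W$. We claim that $\Phi-1:L_W\to L_W'$ is not surjective. The maps $L_W\to\hat W/\Lambda_W$ and $L'_W\to\hat W/\Lambda'_W$ are surjective, and $\Phi-1$ is a bijection between their targets. So, if the claim fails, $\Phi-1$ maps $E_0=L_W\cap\Lambda_W$ onto $L'_W\cap\Lambda'_W$.

These spaces are finite dimensional, and the second contains the first. Hence they are equal, and $\Phi E_0\subset E_0$. The space $E_0$ contains the image of the constants in $L$, so it spans $\hat W$. Its projection to any root line of $\hat W$ therefore contains an eigenvector of $\Phi$. This means that $\beta(A^P)\,\tau(y)/y$ is constant for some $y\in F^*$, which forces
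\[
\langle\beta,\nu\rangle=0\quad\text{and}\quad\beta(t_1)\in\Z
\]
for every root $\beta$ occurring in $\hat W$.

If $\nu$ is central, this contradicts Lemma~\ref{lem:formal}. Otherwise, the subalgebra corresponding to $\jj$ contains all root lines with $\langle\beta,\nu\rangle\ne0$. These generate a nonzero ideal of the derived algebra, hence all of it, and so $W=0$. The claim is proved.

By the claim and \eqref{eq:versal}, some $X\in L'\cap\Lambda'$ has image outside $(\Phi-1)L_W$. By Lemma~\ref{lem:reduced}(iii), its class in $H^1(\Pi,W)$ is nonzero, hence essential. By Lemma~\ref{lem:variety}, there is a smooth curve in $\X$ through $A$ with tangent vector $X$. Proposition~\ref{prop:deform}(ii) now contradicts the maximality of $\dim J$.
\end{proof}

\begin{remark}
The hypothesis is necessary. If all the cocharacters are central, every element of $\X$ is a central element of $G(R)$ times a constant, and its Galois group is abelian.
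\end{remark}

\begin{example}\label{ex:explicit}
Let $G$ be simple, with highest root $\theta$ and root vector $e_\theta$. The elements $g\exp(he')$, with $g\in G$ and $e'$ conjugate to $e_\theta$, lie in $\X(0,\theta^\vee)$. They are dense there, because the orbit of $e_\theta$ has dimension $|\theta^\vee|$. After conjugation we may take $e'=e_\theta$. Hence $g\exp(he_\theta)$ has Galois group $G$ for very general $g$.
\end{example}

\section{Simple $U(\mathfrak h)$-free modules of finite rank}\label{sec:sl2}

Let $M\in\mathcal M$ have central character $\alpha$. Then $M_{\rm rat}=\C(h)\otimes_{\C[h]}M$ is a difference module with $\Phi=f$. We define the \emph{Galois group of $M$} to be that of $M_{\rm rat}$. For $c\in\Omega$, let $m_c\in\{0,1,2\}$ be the number of roots of $p_\alpha$ in $c+\Z$, counted with multiplicity. The following proposition makes Block's correspondence \cite{Bl} precise for $\mathcal M$.

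\begin{proposition}\label{prop:dictionary}
The map $M\mapsto M_{\rm rat}$ is a bijection from the isomorphism classes of simple modules in $\mathcal M$ with central character $\alpha$ to those of simple difference modules whose exponents at each $c$ lie in $[0,m_c]$. For rank $n$, the type of $M$ is determined as follows.
\begin{enumerate}
\item[(i)] Let $2\alpha\notin\Z$, and let the exponent $1$ occur $k_1$ times on the coset of $\alpha-1$ and $k_2$ times on the coset of $-\alpha$. Then $\mathbf a=(n-\max(k_1,k_2),\,k_1-k_2,\,\min(k_1,k_2))$.
\item[(ii)] Let $2\alpha\in\Z$, and let the exponent $i$ occur $n_i$ times on the coset of $\alpha$. Then $\mathbf a=(n_0,-n_1,n_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every difference module $V$ is an $\mathfrak{sl}(2)$-module with $f=\Phi$ and $e=\Phi^{-1}p_\alpha$. A $\C[h]$-lattice $L\subset V$ is a submodule exactly when $p_\alpha L\subset\Phi L\subset L$.

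A lattice is determined by its completions $L_x$, and these can be changed arbitrarily at finitely many points. Fix $c\in\Omega$ and put $t=h-c$. The lattices $L^{(j)}=\Phi^jL_{c+j}$ all lie in $V\otimes F_c$. They equal a fixed $L^-$ for $j\ll0$ and a fixed $L^+$ for $j\gg0$, and $L^\pm$ do not depend on $L$. Using a matrix of $V$ in $\GL_n(R)$, we see that the elementary divisors of $L^+$ with respect to $L^-$ are given by the exponents at $c$. The submodule condition reads
\[
t^{d_j}L^{(j)}\subset L^{(j+1)}\subset L^{(j)},\qquad d_j=\operatorname{ord}_{c+j}p_\alpha .
\]

Such a chain exists if and only if $t^{m_c}L^-\subset L^+\subset L^-$. It is unique unless $c+\Z$ contains two distinct roots $-\alpha<\alpha-1$. In that case it has one intermediate term, and the smallest choice for this term is $L^++tL^-$.

Suppose that $V$ is simple and satisfies the condition on exponents. We have shown that $V$ has a smallest stable lattice $L$. A nonzero submodule of $L$ spans $V$, so it is a stable lattice and equals $L$. Thus $L$ is the unique simple lattice in $V$. Conversely, if $M$ is simple, then so is $M_{\rm rat}$, because every nonzero difference submodule meets $M$.

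The elementary divisors of $f$ at $c+j$ are those of $L^{(j+1)}\subset L^{(j)}$. This gives (i), and (ii) for $\alpha=\frac12$. In the remaining case, the two steps of the smallest chain have colengths $n_1+n_2$ at $-\alpha$ and $n_2$ at $\alpha-1$. This gives (ii).
\end{proof}

\begin{theorem}\label{thm:sl2}
Let $G\subset\GL_n$ be an algebraic group. There is a simple module in $\mathcal M$ of rank $n$, central character $\alpha$ and type $\mathbf a$ with Galois group $G$ if and only if $G$ acts irreducibly on $\C^n$ and one of the following holds.
\begin{enumerate}
\item[(i)] We have $2\alpha\notin\Z$, and $G$ has two cocharacters with weights in $\{0,1\}$, in which the weight $1$ has multiplicity $a_++\max(a_0,0)$ and $a_++\max(-a_0,0)$, respectively. Together with one element, they generate $G/[G^0,G^0]$.
\item[(ii)] We have $2\alpha\in\Z$ and $a_0\le0$, and $G$ has a cocharacter with weights $0,1,2$ of multiplicities $a_-,|a_0|,a_+$. Together with one element, it generates $G/[G^0,G^0]$.
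\end{enumerate}
\end{theorem}

\begin{proof}
A difference module is simple if and only if its Galois group $G$ acts irreducibly, and then $G$ is reductive. By Lemma~\ref{lem:reduced}(i) and Proposition~\ref{prop:reduction}, the module has a matrix in $G(R)$. Its exponents are the weights of the types of this matrix. The theorem now follows from Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:types}.
\end{proof}

\begin{example}
\begin{enumerate}
\item[(i)] Take $G=\GL_n$. Simple modules exist in every rank and type, except when $2\alpha\in\Z$ and $a_0>0$.
\item[(ii)] Let $\nu_1\ge\dots\ge\nu_n$ be integers with sum zero, not all zero. The matrices $K\in\GL_n(\C[h])$ with elementary divisors $h^{\nu_i}$ at infinity form an irreducible variety of dimension $n^2+\sum_{i<j}(\nu_i-\nu_j)$. For very general $K$ in it, $M(\alpha,(n,0,0),K)$ is simple with Galois group $\GL_n$.
\item[(iii)] Let $G=\C^*G_2\subset\GL_7$. A noncentral cocharacter of $G$ has at least three distinct weights, so for $2\alpha\notin\Z$ only scalar types occur. For $2\alpha\in\Z$, the cocharacter $t\mapsto t\,\theta^\vee(t)$ gives simple modules of type $(2,-3,2)$.
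\item[(iv)] By Example~\ref{ex:explicit}, the matrices $g\exp(he_\theta)$ give simple modules of rank $248$ with Galois group $E_8$. A simple module whose Galois group satisfies $[G^0,G^0]=E_8$, with $E_8$ acting irreducibly, is always of scalar type. Indeed, the roots are then weights of $\C^n$, and the values of a nontrivial cocharacter on the roots span an interval of length at least $4$.
\end{enumerate}
\end{example}

\section*{Appendix A}

\noindent\textbf{Proof of Lemma~\ref{lem:index}.}
The module $V$ is a finite sum of submodules generated by single elements of $L$. One of them, say $V'$ with generator $v$, has $\delta(V')=\delta(V)$. Let $k=\dim V'$, and write
\[
\sum_{i=0}^kp_i\Phi^iv=0,\qquad p_i\in\C[h],\quad p_0p_k\ne0 .
\]
Put $D=\max_i\deg p_i$ and $b=\min(\deg p_0,\deg p_k)$. In the basis $v,\dots,\Phi^{k-1}v$, the matrices of $\Phi^{\pm1}$ have degree at most $D-b$. Hence $\delta(V)\le D-b$.

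Modulo the image of $\Phi-1$ we have $y\Phi^iv\equiv\tau^{-i}(y)v$. So $y\mapsto yv$ induces an isomorphism
\[
\C(h)/\mathcal L\,\C(h)\ \simeq\ V'/(\Phi-1)V',\qquad \mathcal Ly=\sum_{i=0}^k\tau^{-i}(p_iy).
\]
The image of $\C[h]$ on the left is $\C[h]/\mathcal LZ$, where $Z=\{y\in\C(h):\mathcal Ly\in\C[h]\}$. We bound its dimension with the usual estimates for polynomial and rational solutions of recurrences; compare \cite{Pe}.

First we show that $\dim\C[h]/\mathcal L\,\C[h]\ge D-k$. Write $\mathcal L=\sum_{j=0}^kq_j(\tau^{-1}-1)^j$. The $q_j$ span the same space as the $\tau^{-i}(p_i)$, so $r=\max_j(\deg q_j-j)\ge D-k$. The coefficient of $h^{s+r}$ in $\mathcal Lh^s$ is a nontrivial linear combination of the falling factorials $s(s-1)\cdots(s-j+1)$. It is therefore nonzero for large $s$. So, for large $s$, an element of $\mathcal L\,\C[h]$ of degree at most $s+r$ is the image of a polynomial of degree at most $s$. The cokernel thus has dimension at least $r$.

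Next we show that $\dim Z/\C[h]\le b$. This space is a direct sum over the cosets of $\Z$. Let $x$ be the leftmost pole of $y\in Z$ on a coset. The terms of $\mathcal Ly$ with $i\ge1$ are regular at $x$, so $p_0y$ is regular at $x$. Hence the polar part of $y$ at $x$ lies in a space of dimension $\operatorname{ord}_xp_0$. Filtering by the position of the leftmost pole gives $\dim Z/\C[h]\le\deg p_0$. The rightmost pole gives the bound $\deg p_k$ in the same way.

Consequently, the image of $\C[h]v$ in $V'/(\Phi-1)V'$ has dimension at least $D-k-b\ge\delta(V)-k$. The kernel of $V'/(\Phi-1)V'\to V/(\Phi-1)V$ is a quotient of the space of $\Phi$-invariants of $V/V'$. That space has dimension at most $\dim V-k$, and the lemma follows. \qed

\end{document}
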